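\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,geometry}

\newcommand\n{\llbracket n\rrbracket}
\newcommand\Sn{\mathfrak{S}_n}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}
\newcommand\op{\mathrm{op}}
\newcommand\HS{\mathrm{HS}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}

\begin{document}

\title{Learning Any Ranking Distribution\\ from a Linear Number of Incomplete Rankings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that each user ranks $k$ items drawn at random from a catalog of $n$, and that nothing is assumed about the distribution of the users' preferences. The rankings of $k$ items are then governed by order $n^k$ free parameters, and multiresolution estimators need as many observations. We show that, for every fixed $k$ and every fixed accuracy, $O(n)$ observations and $O(n\log n)$ operations suffice. We prove that the minimax risk from $N$ observations, in total variation averaged over the subsets, has exact order $\min\{1,(n/N)^{1/4},(n^k/N)^{1/2}\}$. We also give an estimator, polynomial in $n$ for fixed accuracy $\eps$, whose sample size is optimal up to a power of $\log(1/\eps)$. Both algorithms rest on a structural theorem: the winners of triples determine a low-dimensional embedding of the items that captures the marginals of every scale. The way the subsets are drawn matters. If each contains one item from each of $k$ groups, $O(n)$ observations still suffice statistically, but polynomial-time estimation needs $n^{k/2-o(1)}$ of them under the noisy $k$-XOR conjecture.
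\end{abstract}

\section{Introduction}

Preference data usually come in fragments. A customer or an annotator sees a few items out of a large catalog $\n=\{1,\dots,n\}$, and the analyst must predict how the population would rank a few items that have never been shown together. The standard model is a random permutation $\Sigma$ of unknown law $p$ on $\Sn$, where $\Sigma(a)$ is the rank of item $a$. For $A\subset\n$, the marginal $P_A$ is the law of the induced ranking $\Sigma_{|A}$. Its \emph{scale} is $|A|$.

Cl\'emen\c{c}on, Jakubowicz and Sibony \cite{CJS} described the linear structure of these marginals. Their multiresolution decomposition attaches $d_{|B|}$ wavelet coefficients to each subset $B$, where $d_j$ counts the derangements of $j$ objects, and $P_A$ depends only on the coefficients of the subsets of $A$. Their stated aim was statistical: to estimate ranking distributions and to predict rankings on new subsets, by fast algorithms and nonlinear approximation.

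The decomposition lowers the number of parameters at scale $k$ from $n!$ to $\sum_{j\le k}\binom nj d_j$. This is still of order $n^k$, and exceeds $10^{19}$ for $n=10^4$ and $k=5$. Moreover, each subset of size $k$ carries coefficients that affect no other subset of that size. It would seem that prediction on unseen subsets requires a model for $p$. The purpose of this paper is to show that it does not.

We use the observation scheme of \cite{SCJ15,SCJ16}. A \emph{design} is a known probability distribution $\nu$ on the subsets of size $k$. An observation is a pair $(A,\Sigma_{|A})$, with $A\sim\nu$ and $\Sigma\sim p$ independent, and different observations are independent. In particular no user is seen twice. An estimate $\widehat P=(\widehat P_A)_{|A|=k}$ is judged by its error on a fresh subset,
\[
L(\widehat P,p)=\sum_{|A|=k}\nu(A)\,\|\widehat P_A-P_A\|_1 .
\]
The design is uniform unless otherwise stated.

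\subsection{Main contributions}

We first determine the minimax risk over all distributions on $\Sn$. For each fixed $k\ge2$, and all $n\ge k$ and $N\ge1$, theorem \ref{thm:minimax} gives
\[
\inf_{\widehat P}\ \sup_p\ \E L(\widehat P,p)\ \asymp\ \min\left\{1,\ \Big(\frac nN\Big)^{1/4},\ \Big(\frac{n^k}N\Big)^{1/2}\right\}.
\]
The rate given by counting parameters is therefore optimal only once $N$ reaches $n^{2k-1}$. Below that size, the scale $k$ affects only the constants.

The estimator behind this bound optimizes over $\Sn$. Our main contribution is to reach a linear sample size in polynomial time. For $k\ge3$ and $n$ larger than a power of $1/\eps$, the cost of risk $\eps$ is as follows, up to constants depending on $k$.
\begin{center}
\begin{tabular}{lll}
\hline
 & observations & running time\\
\hline
any estimator (theorem \ref{thm:minimax}) & at least $n\eps^{-4}$ & \\
spectral estimator (theorem \ref{thm:fast}) & $n\eps^{-8}$ & $\mathrm{poly}(1/\eps)\,n\log n$\\
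convex estimator (theorem \ref{thm:optimal}) & $n\eps^{-4}\log^{2k-2}(1/\eps)$ & $\mathrm{poly}(n)\,e^{\mathrm{poly}(1/\eps)}$\\
\hline
\end{tabular}
\end{center}

Both algorithms come from a property of all ranking distributions (theorem \ref{thm:structure}). Consider the $n\times n$ matrix whose entry $(a,b)$ is the probability that a random third item is preferred to both $a$ and $b$. Its leading eigenvectors embed the items in a space whose dimension does not depend on $n$. For every $k$, the marginals of scale $k$ are approximately multilinear functions of this embedding. Hence the only data whose amount must grow with $n$ are the winners of triples. Given these, the number of rankings of size $k$ that one needs is independent of $n$.

Finally, theorem \ref{thm:hard} shows that the design cannot be arbitrary. When each subset contains one item from each of $k$ groups, estimation is at least as hard as the noisy $k$-XOR problem, for which polynomial-time algorithms are believed to need $n^{k/2-o(1)}$ equations.

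\subsection{Related work}

The closest results are those of \cite{SCJ15,SCJ16}, where each wavelet coefficient is estimated without bias from the observations that contain its subset. Under the uniform design this takes order $n^k$ observations. Kernel estimators were proposed in \cite{KB,SLK}. Nearly linear sample sizes are known under structural assumptions, such as the Plackett--Luce model \cite{HOX}, its mixtures with few identifiable components \cite{OS}, low-rank utilities \cite{NOTX}, or stochastic transitivity of pairwise comparisons \cite{SBGW}. Arbitrary distributions on $\Sn$ were proposed as choice models in \cite{FJS}, and shown in \cite{CKT} to have approximations of nearly linear size. Our statistical upper bound is in the same spirit and uses only standard tools.

For $k=2$ the marginals form a matrix of logarithmic max-norm, and efficient learning follows from \cite{SS,HKS}. For $k\ge3$ they form a tensor. General tensor completion achieves a linear sample size with intractable norms \cite{GPY}, while polynomial-time methods meet a barrier at $n^{k/2}$ entries \cite{BM}. We know of no earlier polynomial-time estimator that passes this barrier for arbitrary $p$.

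The plan of finding a subspace from second moments and then learning inside it is borrowed from the literature on mixtures \cite{VW}, and particularly from \cite{LRSS}. There the mixture lies in a subspace of known small dimension. Here there is no such assumption and the ranks are never observed. In addition, an item is compared with thresholds that depend on the latent permutation. Lemma \ref{lem:cut} deals with this last difficulty. That best-of-three data reveal correlations hidden from pairs was shown for Gaussian utilities in \cite{CDFM}. Corollary \ref{cor:uniform} is an ordinal analogue of the fact that approximate independence of most pairs of variables extends to most $k$-tuples \cite{BC}.

\subsection{Outline of the paper}

Section \ref{sec:rate} establishes the minimax rate. Section \ref{sec:structure} proves the structural theorem. Section \ref{sec:estimators} constructs the two estimators and treats stratified designs. Section \ref{sec:conclusion} lists what remains open. The Appendix states the published results that we use and contains three technical proofs.

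\section{The statistical problem}\label{sec:rate}

This section fixes the notations and determines what can be achieved with unlimited computation.

\subsection{Notations}

We write $C$ for an absolute constant and $c_k,C_k$ for positive constants that depend only on $k$. Their values may change from line to line. Running times count arithmetic operations. As in \cite{CJS}, the ranking $a_1\prec\dots\prec a_k$ is written as the injective word $\pi=a_1\dots a_k$, and $\Sn(\pi)$ is the set of full rankings that extend it. The \emph{winner} of a subset is its first item. Estimates $\widehat P_A$ may be arbitrary real functions. Replacing each by an $\ell_1$-nearest probability distribution at most doubles the loss.

Let $H$ be the space of real functions on $\n$, with inner product $\langle u,v\rangle=\frac1n\sum_au(a)v(a)$. Then $H^{\otimes k}$ is the space of functions on $\n^k$, with the inner product given by the uniform probability. A kernel $K$ acts on $H$ by $(Ku)(a)=\frac1n\sum_bK(a,b)u(b)$. We gather the marginals of scale $k$ in the tensor
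\[
T(a_1,\dots,a_k)=\Prob[\Sigma(a_1)<\dots<\Sigma(a_k)],
\]
which vanishes on words with a repeated letter. Put $\kappa=\binom nk n^{-k}$. Under the uniform design the observed word $W$ has law $T/\binom nk$, so for $F\in H^{\otimes k}$,
\begin{equation}\label{eq:moments}
\kappa\,\E F(W)=\langle T,F\rangle,\qquad \kappa\,\E F(W)^2\le\|F\|^2 .
\end{equation}
Any such $F$ defines the estimate $\widehat P_A(\pi)=F(\pi)$. If $n\ge k^2$, then $1/(2\,k!)\le\kappa\le1/k!$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:loss}
L(F,p)\le\sqrt{k!/\kappa}\,\|F-T\|\le\sqrt2\,k!\,\|F-T\| .
\end{equation}

\begin{remark}
Averaging over the subsets is necessary. Take a wavelet chain of \cite{CJS} on a subset $A$ of size $k$. Normalize its positive and negative parts, and append the other items in a fixed order. The two resulting distributions have disjoint supports on $A$ and equal marginals on every other subset of size $k$. Accuracy on all subsets therefore requires order $n^k$ observations.
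\end{remark}

\subsection{Encoding parities in rankings}

Our two lower bounds use the same construction. Let $I_1,\dots,I_k$ be consecutive intervals of $q$ items each. A word $b=b_1\dots b_k$ is a \emph{transversal} if $b_l\in I_l$ for all $l$.

\begin{definition}\label{def:parity}
Let a sign $x_a$ be given for each item $a$ of these intervals, and let $s\in\{\pm1\}^k$. An item $a\in I_l$ is \emph{active} if $s_lx_a=1$. The ranking $\sigma(x,s)$ lists, in this order, the inactive items of $I_2\cup\dots\cup I_k$, all the active items, the inactive items of $I_1$, and the items outside the intervals. Each of these four groups is sorted by increasing label.
\end{definition}

The ranking induced on a transversal $b$ is a fixed rearrangement of $b$ determined by the pattern $(s_lx_{b_l})_{l\le k}$. It equals $b$ exactly when all the letters are active. If $s$ is uniform among the sign vectors of product $1$, the pattern is uniform among those of product $\prod_lx_{b_l}$. Hence
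\begin{equation}\label{eq:parity}
\Prob[\sigma(x,s)\in\Sn(b)]=2^{-k}\Big(1+\prod_{l=1}^kx_{b_l}\Big).
\end{equation}

\subsection{The minimax rate}

\begin{theorem}[Minimax rate]\label{thm:minimax}
Let $n\ge k\ge2$, $N\ge1$ and $R=\min\{1,(n/N)^{1/4},(n^k/N)^{1/2}\}$. For estimators based on $N$ observations,
\[
c_kR\le\inf_{\widehat P}\sup_p\E L(\widehat P,p)\le C_kR .
\]
The upper bound holds for every design.
\end{theorem}

\begin{proof}[Proof of the upper bound]
The zero estimate has loss $1$. If $\widehat P_A(\pi)$ is the empirical frequency of $\pi$ divided by $\nu(A)$, the risk is at most $\sum_{A,\pi}\sqrt{\nu(A)P_A(\pi)/N}\le\sqrt{n^k/N}$.

For the remaining bound, let $\widehat p$ minimize the empirical mean of
\[
\ell_{p'}(A,\pi)=\|P'_A\|_2^2-2P'_A(\pi)
\]
over all distributions $p'$ on $\Sn$. We have $\E\ell_{p'}-\E\ell_p=\sum_A\nu(A)\|P'_A-P_A\|_2^2$. Also, $\ell_{p'}$ is the average of $\one\{\sigma_{|A}=\sigma'_{|A}\}-2\cdot\one\{\sigma_{|A}=\pi\}$ over independent $\sigma,\sigma'\sim p'$. It is thus enough to control the empirical deviations of these two families of events.

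Given $m$ subsets, join two items when some subset contains both. The rankings induced by $\sigma$ on the subsets are determined by an acyclic orientation of this graph. Such an orientation is determined by its out-degrees, as one sees by removing sinks successively. There are therefore at most $\prod_a(1+\deg a)\le(1+mk^2/n)^n$ possibilities. If either family shatters $m$ points, then $2^m\le(1+mk^2/n)^{2n}$, so $m\le Cn\log k$. The VC inequality (A1) yields
\[
\E\sum_A\nu(A)\|\widehat P_A-P_A\|_2^2\le C\sqrt{n\log k/N}.
\]
We conclude with $\|\cdot\|_1\le\sqrt{k!}\,\|\cdot\|_2$.
\end{proof}

\begin{proof}[Proof of the lower bound]
We use a variant of Assouad's method. Let $q$ be the largest power of two with $q\le n/k$, and set
\[
\theta=\sqrt{\frac{n}{8k\cdot k!\,N}},\qquad r=\min\{\lceil1/\theta\rceil,q^{k-1}\},\qquad\delta=\min\{1/2,r\theta\}.
\]
Identify each interval with $\mathbb F_2^{\log_2q}$ and choose $r$ distinct characters $w_1,\dots,w_r$ of $I_2\times\dots\times I_k$. They are orthonormal, and each is a product of signs attached to the individual items.

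For $z\in\{\pm1\}^{I_1\times\{1,\dots,r\}}$, define $p_z$ as follows. With probability $1-\delta$, draw a uniform permutation. Otherwise draw $j$ uniformly in $\{1,\dots,r\}$, draw $s$ uniformly with product $1$, and return $\sigma(x,s)$, where $x_a=z_{a,j}$ on $I_1$ and $x$ is given by the factors of $w_j$ on the other intervals. By \eqref{eq:parity}, a transversal $b$ has probability
\begin{equation}\label{eq:signal}
\frac{1-\delta}{k!}+\delta2^{-k}\Big(1+\frac{X_z(b)}{\sqrt r}\Big),\qquad X_z(b)=\frac1{\sqrt r}\sum_{j=1}^rz_{b_1,j}\,w_j(b_2,\dots,b_k).
\end{equation}

Changing one sign $z_{a,j}$ affects only the marginals on subsets containing $a$, each by at most $\sqrt2\delta/r$ in $\ell_2$. Every marginal probability is at least $1/(2\,k!)$. Bounding the Kullback--Leibler divergence by the $\chi^2$ divergence, we find that the divergence between the laws of the two samples is at most
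\[
N\cdot\frac kn\cdot\frac{4\,k!\,\delta^2}{r^2}\le\frac12 .
\]
By Pinsker's inequality their total variation distance is at most $1/2$.

Now draw $z$ uniformly, and let $z'$ be an independent draw from the posterior law of $z$ given the data. Let $m$ be the posterior mean of $z_{a,j}$. Then $\E|m|$ is the total variation distance between the laws of the data given $z_{a,j}=1$ and given $z_{a,j}=-1$. It is at most $1/2$ by convexity, so
\[
\E(z_{a,j}-z'_{a,j})^2=2\E(1-m^2)\ge1 .
\]
Let $Y=X_z(b)-X_{z'}(b)$ for an independent uniform transversal $b$. Orthonormality gives $\E Y^2\ge1$. Both $z$ and $z'$ are uniform, so $\E X_z(b)^4=\E X_{z'}(b)^4\le3$ and $\E Y^4\le48$. By H\"older's inequality, $\E|Y|\ge1/7$. For any estimator $\widehat X$, the pairs $(\widehat X,z)$ and $(\widehat X,z')$ have the same law. Hence $\E|\widehat X(b)-X_z(b)|\ge1/14$.

The transversals account for a fraction at least $k!/(2k)^k$ of the subsets, so by \eqref{eq:signal} the risk is at least $c_k\delta/\sqrt r$. If $r\ge1/\theta$, then $\delta=1/2$ and $\delta/\sqrt r\ge\min\{1,\sqrt\theta\}/3$. Otherwise $r=q^{k-1}$ and $\delta\ge r\theta/2$, so $\delta/\sqrt r\ge\theta q^{(k-1)/2}/2$. In both cases $\delta/\sqrt r\ge c_kR$.
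\end{proof}

\section{Information carried by the triples}\label{sec:structure}

We now show that one matrix, observable at scale $3$, controls the marginals of all scales. From here on $k\ge3$.

\subsection{The triple kernel}

For $\sigma\in\Sn$ and an integer $t\ge0$, define the \emph{cut} $g_{\sigma,t}\in H$ by $g_{\sigma,t}(a)=\one\{\sigma(a)>t\}$. It is zero for $t\ge n$.

\begin{definition}[Triple kernel]
The triple kernel of $p$ is
\[
K(a,b)=\frac1n\E\min\{\Sigma(a),\Sigma(b)\}=\frac1n\sum_{t=0}^{n-1}\E\,g_{\Sigma,t}(a)\,g_{\Sigma,t}(b).
\]
For a subspace $U\subset H$, with orthogonal projection $\Phi$ and $\Phi^\perp=I-\Phi$, we set
\[
\lambda(U)=\|\Phi^\perp K\Phi^\perp\|_{\op}.
\]
\end{definition}

The second expression shows that $K$ is positive semidefinite, with trace at most $1$. Thus $\lambda(U)\le1$ always, and the span of the first $D$ eigenvectors has $\lambda(U)\le1/(D+1)$, whatever $p$ and $n$.

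The kernel involves absolute ranks, but relative ranks reveal it. For $a\ne b$, let $G(a,b)$ be the probability that $c$ wins $\{a,b,c\}$, where $c$ is uniform among the other items. Exactly $\min\{\Sigma(a),\Sigma(b)\}-1$ items precede both $a$ and $b$. So $nK(a,b)=(n-2)G(a,b)+1$, and
\begin{equation}\label{eq:KG}
|K(a,b)-G(a,b)|\le1/n .
\end{equation}

\subsection{Cuts at a position that depends on the ranking}

The kernel describes a cut at a uniform position, independent of $\Sigma$. A marginal involves cuts at the ranks of other items, which depend on $\Sigma$. The following lemma handles any such dependence.

\begin{lemma}\label{lem:cut}
Let $\lambda(U)\le\lambda$ with $0<\lambda\le1$, and let $t:\Sn\to\{0,\dots,n\}$ be any map. Put $X=\Phi^\perp g_{\Sigma,t(\Sigma)}$, and let $\mu_1\ge\mu_2\ge\dots$ be the eigenvalues of the operator $S=\E[X\otimes X]$. Then
\[
\mu_m\le\min\{4\sqrt{\lambda/m},\ 1/m\}.
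\]
In particular $\|S\|_{\op}\le4\sqrt\lambda$ and $\|S\|_{\HS}^2\le18\lambda\log(e/\lambda)$.
\end{lemma}

\begin{proof}
Since $\|X\|\le1$, the trace of $S$ is at most $1$ and $\mu_m\le1/m$. For an integer $h\ge1$, smooth the cut over a window of length $h$:
\[
Y=\frac1h\sum_{i=0}^{h-1}\Phi^\perp g_{\Sigma,t(\Sigma)+i}.
\]
For a unit vector $u$, apply Jensen's inequality and then extend the sum to all positions. This removes the dependence on $t(\Sigma)$:
\[
\E\langle u,Y\rangle^2\le\frac1h\sum_{i=0}^{n-1}\E\langle\Phi^\perp u,g_{\Sigma,i}\rangle^2=\frac nh\langle\Phi^\perp u,K\Phi^\perp u\rangle\le\frac{n\lambda}h .
\]
Two cuts at distance $i$ differ on at most $i$ items, so $\|X-Y\|^2\le(h-1)/n$. In the positive semidefinite order,
\[
S\preceq2\E[Y\otimes Y]+2\E[(X-Y)\otimes(X-Y)].
\]
The first term has norm at most $2n\lambda/h$, and the second has trace at most $2(h-1)/n$. By Weyl's inequality,
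\[
\mu_m\le\frac{2n\lambda}h+\frac{2(h-1)}{nm}.
\]
The choice $h=\lceil n\sqrt{\lambda m}\rceil$ gives $\mu_m\le4\sqrt{\lambda/m}$. Finally,
\[
\sum_m\mu_m^2\le16\lambda\sum_{m\le1/\lambda}\frac1m+\sum_{m>1/\lambda}\frac1{m^2}\le16\lambda\log(e/\lambda)+2\lambda.\qedhere
\]
\end{proof}

\subsection{The decomposition of the marginals}

The splitting $H=U\oplus U^\perp$ gives an orthogonal decomposition $H^{\otimes k}=\bigoplus_ZH_Z$ over the sets $Z\subset\{1,\dots,k\}$, where $H_Z$ has the factor $U^\perp$ at the positions in $Z$ and the factor $U$ elsewhere. Let $\Theta$ be the orthogonal projection onto the sum of the $H_Z$ for which $Z$ is contained in a pair of adjacent positions. If $\Theta_Z$ denotes the operator that applies $\Phi$ at every position outside $Z$, then
\begin{equation}\label{eq:Theta}
\Theta=\sum_{l=1}^{k-1}\Theta_{\{l,l+1\}}-\sum_{l=2}^{k-1}\Theta_{\{l\}},
\end{equation}
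as one checks on each component $H_Z$.

\begin{theorem}[The triples control every scale]\label{thm:structure}
Let $p$ be any distribution on $\Sn$, let $U$ be any subspace of $H$, and let $\lambda=\lambda(U)$. For every $k\in\{3,\dots,n\}$,
\begin{align}
\|T-\Phi^{\otimes k}T\|^2&\le\frac{16k^2}{k!}\sqrt\lambda,\label{eq:first}\\
\|T-\Theta T\|^2&\le144k^2\,\lambda\log(e/\lambda).\label{eq:second}
\end{align}
\end{theorem}

The first bound says that the marginals are nearly multilinear in the embedding defined by $U$. The second says that most of what this approximation misses involves only two items ranked next to each other.

\begin{proof}
By continuity we may replace $\lambda=0$ by an arbitrarily small positive upper bound. Write $\Phi_l^\perp$ for $\Phi^\perp$ acting at position $l$.

Fix $l$ and all the letters except $a_l$, and call $w$ the word that they form. If $w$ has a repeated letter, the corresponding section of $T$ is zero. Otherwise put $\alpha=\Sigma(a_{l-1})$ and $\beta=\Sigma(a_{l+1})-1$, with $\alpha=0$ if $l=1$ and $\beta=n$ if $l=k$. On the event $\Sigma\in\Sn(w)$ we have $\alpha\le\beta$, and the whole word is correctly ordered exactly when $\alpha<\Sigma(a_l)\le\beta$. As a function of $a_l$, the section is therefore
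\[
T_w=\E\big[\one_{\Sn(w)}(\Sigma)\,(g_{\Sigma,\alpha}-g_{\Sigma,\beta})\big].
\]
Both $\alpha$ and $\beta$ are functions of $\Sigma$. For a unit vector $u$, the Cauchy--Schwarz inequality and lemma \ref{lem:cut} give
\[
\langle u,\Phi^\perp T_w\rangle\le2\big(p(\Sn(w))\cdot4\sqrt\lambda\big)^{1/2}.
\]
So $\|\Phi^\perp T_w\|^2\le16\sqrt\lambda\,p(\Sn(w))$. These probabilities sum to $\binom n{k-1}$ over the injective words $w$. Averaging over $w\in\n^{k-1}$ gives $\|\Phi_l^\perp T\|^2\le16\sqrt\lambda/(k-1)!$. Since $I-\Phi^{\otimes k}\preceq\sum_l\Phi_l^\perp$, this proves \eqref{eq:first}.

Now take two positions with $l'\ge l+2$, and let $w$ be the word formed by the other letters. The neighbors of $a_l$ and $a_{l'}$ all belong to $w$, so the constraints on these two letters separate. The section is zero or has the form
\[
\E\big[\one_{\Sn(w)}(\Sigma)\,(g_{\Sigma,\alpha}-g_{\Sigma,\beta})\otimes(g_{\Sigma,\alpha'}-g_{\Sigma,\beta'})\big].
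\]
After applying $\Phi^\perp\otimes\Phi^\perp$, it is a signed sum of four terms $\E[\xi\,X\otimes X']$, where $\xi\in\{0,1\}$ and $X,X'$ are as in lemma \ref{lem:cut}. Let $S,S'$ be the associated operators, and let tildes denote an independent copy. Since $\E\langle X,\widetilde X\rangle^2=\|S\|_{\HS}^2$,
\[
\|\E[\xi\,X\otimes X']\|^2=\E\big[\xi\widetilde\xi\,\langle X,\widetilde X\rangle\langle X',\widetilde X'\rangle\big]\le\|S\|_{\HS}\|S'\|_{\HS}\le18\lambda\log(e/\lambda).
\]
Hence $\|\Phi_l^\perp\Phi_{l'}^\perp T\|^2\le288\lambda\log(e/\lambda)$. A set $Z$ that is not contained in an adjacent pair has two elements at distance at least $2$. Thus $I-\Theta\preceq\sum_{l'\ge l+2}\Phi_l^\perp\Phi_{l'}^\perp$, a sum of at most $k^2/2$ terms, and \eqref{eq:second} follows.
\end{proof}

\begin{corollary}\label{cor:uniform}
Let $\delta$ be the average of $|G(a,b)-1/3|$ over the pairs of items. If $n\ge k^2$, the average over $|A|=k$ of the $\ell_1$ distance from $P_A$ to the uniform distribution is at most
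\[
6k\sqrt{k!}\,(\delta+2/n)^{1/8}+k^2/n .
\]
\end{corollary}

\begin{proof}
Take for $U$ the constant functions. By \eqref{eq:KG}, $\lambda(U)^2\le\|K-1/3\|_{\HS}^2\le\delta+2/n$. The tensor $\Phi^{\otimes k}T$ is the constant $\kappa$, and $0\le1-k!\,\kappa\le k^2/n$. Apply \eqref{eq:loss} and \eqref{eq:first}.
\end{proof}

\begin{example}
Pairs cannot replace triples. If $p$ gives mass $1/2$ to a ranking and to its reverse, every marginal of scale $2$ is uniform, while every marginal of scale $k$ is supported on two rankings.
\end{example}

\section{The estimators}\label{sec:estimators}

Both estimators first compute a subspace $U$ with small $\lambda(U)$. The first then estimates $\Phi^{\otimes k}T$, and the second estimates $\Theta T$.

\subsection{The embedding of the items}

\begin{proposition}\label{prop:embedding}
Let $0<\eta\le1/2$ and $n\ge2\eta^{-2}$. From the winners of $\lceil2n\eta^{-2}\rceil$ uniformly random triples, a randomized algorithm computes, in time $C\eta^{-3}n\log n$, an orthonormal basis of a subspace $U$ such that
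\[
\dim U\le4/\eta\qquad\text{and}\qquad\E\lambda(U)\le C\eta .
\]
\end{proposition}

The algorithm turns the triples into a sparse random graph with edge probabilities proportional to $G$, removes the vertices of high degree, and computes a leading singular subspace. The details are in the Appendix. A ranking of a uniform $k$-subset provides the winner of a uniform triple, by selecting three of its items at random. The proposition therefore also applies to data of scale $k$.

\subsection{Estimation in nearly linear time}

\begin{algorithm}[Spectral estimator]\label{alg:fast}
The input consists of winners of triples and of independent rankings $W_1,\dots,W_{N_2}$ of size $k$.
\begin{center}
\begin{tabular}{p{38pt}p{320pt}}
Step 1. & Compute an orthonormal basis $e_1,\dots,e_D$ of $U$ by proposition \ref{prop:embedding}.\\
Step 2. & For $j\in\{1,\dots,D\}^k$, put $e_j=e_{j_1}\otimes\dots\otimes e_{j_k}$ and $\widehat c_j=\frac\kappa{N_2}\sum_te_j(W_t)$.\\
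Step 3. & Return $\widehat T=\sum_j\widehat c_je_j$, represented by its coefficients.
\end{tabular}
\end{center}
\end{algorithm}

\begin{theorem}[Linear sample size in nearly linear time]\label{thm:fast}
For each $k\ge3$ there is a constant $C_k$ with the following property. Let $0<\eps\le1/2$ and $n\ge C_k\eps^{-8}$. From the winners of $C_kn\eps^{-8}$ uniform triples and the rankings of $C_k\eps^{-4k-2}$ uniform $k$-subsets, algorithm \ref{alg:fast} achieves
\[
\sup_p\E L(\widehat T,p)\le\eps .
\]
Its running time is $O_k(\eps^{-12}n\log n+\eps^{-8k-2})$, and each $\widehat P_A$ is then evaluated in time $O_k(\eps^{-4k})$.
\end{theorem}

\begin{proof}
Condition on $U$. By \eqref{eq:moments}, $\widehat c_j$ is an unbiased estimator of $\langle T,e_j\rangle$, with variance at most $\kappa/N_2$. So \eqref{eq:first} gives
\[
\E\big[\|\widehat T-T\|^2\,\big|\,U\big]\le\frac1{k!}\Big(16k^2\sqrt{\lambda(U)}+\frac{D^k}{N_2}\Big).
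\]
By \eqref{eq:loss}, proposition \ref{prop:embedding} and Jensen's inequality,
\[
\big(\E L(\widehat T,p)\big)^2\le2\,k!\Big(Ck^2\sqrt\eta+\frac{(4/\eta)^k}{N_2}\Big).
\]
Take $\eta=c_k\eps^4$ and $N_2=\lceil4\,k!\,(4/\eta)^k\eps^{-2}\rceil$. Step 2 costs $O_k(N_2D^k)$ operations, and one evaluation costs $O_k(D^k)$.
\end{proof}

\begin{remark}[Choice data]
Suppose that only the winner of each $k$-subset is observed. List the other $k-1$ items after it in random order. The resulting word has law $\overline T/\binom nk$, where $\overline T$ is the symmetrization of $T$ in its last $k-1$ positions. Symmetrization is an orthogonal projection that commutes with $\Phi^{\otimes k}$, so the proof applies to $\overline T$. The choice probabilities of an arbitrary random utility model are thus learned with the same bounds, from choices alone.
\end{remark}

\subsection{Estimation at nearly the minimax rate}

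Algorithm \ref{alg:fast} loses because of the square root in \eqref{eq:first}. We now use \eqref{eq:second} instead. The tensor $\Theta T$ is not low-dimensional, but each term of \eqref{eq:Theta} leaves at most two positions free. Those two positions can be handled by a semidefinite program.

Let $\eta\le1/2$ and $n\ge\max\{k^2,\eta^{-4k}\}$. Let $U$ be given by proposition \ref{prop:embedding}, with orthonormal basis $e_1,\dots,e_D$. Let $\chi$ be the indicator of the items $a$ with $\sum_je_j(a)^2\le4/\eta^2$. By Markov's inequality, it vanishes on a fraction at most $\eta$ of the items.

Let $\mathcal N$ be the set of points of the unit ball of $U$ whose coordinates are multiples of $1/(2\sqrt D)$, with $\mathcal N=\{0\}$ if $D=0$. These points correspond to integer vectors of $\ell_1$ norm at most $2D$, so $|\mathcal N|\le16^D$. Rounding coordinates toward zero shows that every point of the ball is within $1/2$ of $\mathcal N$. By iteration, the ball is contained in $2\operatorname{conv}(\mathcal N)$. Define the dictionary
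\[
\mathcal D=\{\chi h_1\otimes\dots\otimes\chi h_k:\ h_1,\dots,h_k\in\mathcal N\cup\{1\}\}.
\]
We have $\log|\mathcal D|\le C_k/\eta$, and every $h\in\mathcal D$ satisfies $\|h\|\le1$ and $\|h\|_\infty\le(2/\eta)^k$.

The \emph{max-norm} $\|M\|_{\max}$ of a matrix is the least value of $\max_a|x_a|\max_b|y_b|$ over the Euclidean factorizations $M(a,b)=x_a\cdot y_b$. Put $J=\lceil\log_2(1/\eta)\rceil$ and $B=2k\,2^kJ^{k-1}$. Let $\mathcal C$ be the convex set of tensors of the form
\[
F(a_1,\dots,a_k)=\sum_{l=1}^{k-1}\sum_{h\in\mathcal D}M_{l,h}(a_l,a_{l+1})\,h(a_1,\dots,a_k),\qquad\sum_{l,h}\|M_{l,h}\|_{\max}\le B .
\]

\begin{algorithm}[Convex estimator]\label{alg:optimal}
The input consists of $2N'$ rankings of size $k$, where $N'=\lceil2n\eta^{-2}\rceil$.
\begin{center}
\begin{tabular}{p{38pt}p{320pt}}
Step 1. & Compute $U$ from the first $N'$ rankings, and form $\mathcal C$.\\
Step 2. & With the other rankings $W_1,\dots,W_{N'}$, put $\Lambda(F)=\frac\kappa{N'}\sum_tF(W_t)$.\\
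Step 3. & Return $\widehat T\in\mathcal C$ that minimizes $\|F\|^2-2\Lambda(F)$ up to an error $\eta$.
\end{tabular}
\end{center}
\end{algorithm}

The analysis uses two lemmas, proved in the Appendix.

\begin{lemma}\label{lem:dyadic}
There is a tensor $T^\circ$ with $\|T-T^\circ\|^2\le2k\eta$ such that $T^\circ/J^{k-1}$ is a convex combination of tensors $u_1\otimes\dots\otimes u_k$ with $\|u_i\|_\infty\le1$.
\end{lemma}

\begin{lemma}\label{lem:noise}
Conditionally on $U$, we have $\E\sup_{F\in\mathcal C}|\Lambda(F)-\langle T,F\rangle|\le C_kB\eta$.
\end{lemma}

\begin{theorem}[Nearly minimax estimation in polynomial time]\label{thm:optimal}
For each $k\ge3$ there is a constant $C_k$ with the following property. Let $0<\eps\le1/2$ and $n\ge C_k\eps^{-9k}$. From the rankings of at most
\[
C_k\,n\,\eps^{-4}\log^{2k-2}(1/\eps)
\]
uniform $k$-subsets, algorithm \ref{alg:optimal} achieves $\sup_p\E L(\widehat T,p)\le\eps$. Its running time is at most $n^{C_k}\exp\big(C_k\eps^{-2}\log^{k-1}(1/\eps)\big)$.
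\end{theorem}

\begin{proof}
We first check that $F^\circ=\chi^{\otimes k}\cdot\Theta T^\circ$ belongs to $\mathcal C$. Apply one of the $2k-3$ terms of \eqref{eq:Theta} to $u_1\otimes\dots\otimes u_k$, where $\|u_i\|_\infty\le1$. The factors that are left unchanged form a matrix $u_l\otimes u_{l+1}$ or $u_l\otimes1$, of max-norm at most $1$. Every other factor becomes $\Phi u_i\in2\operatorname{conv}(\mathcal N)$. After multiplication by $\chi^{\otimes k}$, this term has a representation of total max-norm at most $2^k$. By lemma \ref{lem:dyadic}, $F^\circ$ has one of total max-norm at most $(2k-3)2^kJ^{k-1}\le B$.

Both $\Theta$ and the multiplication by $\chi^{\otimes k}$ are contractions, and $0\le T\le1$. With $\lambda=\lambda(U)$, inequality \eqref{eq:second} gives
\[
\|T-F^\circ\|\le\|T-\chi^{\otimes k}T\|+\|T-\Theta T\|+\|T-T^\circ\|\le C_k\sqrt{\eta+\lambda\log(e/\lambda)} .
\]
Comparing the objective at $\widehat T$ and at $F^\circ$, we get
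\[
\|\widehat T-T\|^2\le\|F^\circ-T\|^2+4\sup_{F\in\mathcal C}|\Lambda(F)-\langle T,F\rangle|+\eta .
\]
The function $x\log(e/x)$ is concave and increasing on $[0,1]$. Proposition \ref{prop:embedding} and lemma \ref{lem:noise} therefore yield
\[
\E\|\widehat T-T\|^2\le C_k\,\eta\log^{k-1}(e/\eta).
\]
Take $\eta=c_k\eps^2/\log^{k-1}(1/\eps)$ with $c_k$ small enough, and apply \eqref{eq:loss}. The assumption on $n$ ensures $n\ge\max\{k^2,\eta^{-4k}\}$.

The max-norm has a semidefinite description \cite{SS}. Step 3 thus minimizes a convex quadratic function of $(k-1)|\mathcal D|$ matrices of size $n\times n$ over a bounded set given by semidefinite constraints. The ellipsoid method does this in time polynomial in $n^k$, $|\mathcal D|$ and $1/\eta$.
\end{proof}

\subsection{The role of the design}

The estimators do not need the items to be equally popular.

\begin{remark}[Unequal popularities]
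Suppose that the $k$ items are drawn independently from a known distribution $\mu$, and that the user ranks those which are distinct. Let $m=\lceil n/\eps\rceil$. Replace item $a$ by $m_a=\lfloor m\mu(a)\rfloor$ copies, which every full ranking places consecutively in a fixed order. Accept a draw of $a$ with probability $m_a/(m\mu(a))$ and label it by a uniform copy. Keep an observation if all its draws are accepted and have distinct labels. This happens with probability $1-O_k(\eps)$, and the observations kept follow the uniform design on the copies, whose number lies between $m-n$ and $m$. New subsets are labeled in the same way for prediction. Theorems \ref{thm:fast} and \ref{thm:optimal} then give risk $O_k(\eps)$, with $n/\eps$ in place of $n$.
\end{remark}

What the estimators do need is that two similar items can appear together. Let $n=kq$. The \emph{stratified design} draws one uniform item from each of the intervals $I_1,\dots,I_k$. By theorem \ref{thm:minimax}, $O_k(n\eps^{-4})$ observations still suffice with unlimited computation.

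In the \emph{noisy $k$-XOR problem}, one receives independent pairs $(A_t,y_t)$, where $A_t$ is a uniform $k$-subset of $\n$ and $y_t$ is a sign. One must distinguish two cases. In the null case the signs are uniform. In the planted case $y_t$ is $\prod_{a\in A_t}x_a$, flipped with probability $1/4$, for a hidden uniform $x\in\{\pm1\}^n$. It is conjectured that, for every $\delta>0$, no polynomial-time algorithm does this with error at most $1/4$ from $n^{k/2-\delta}$ pairs. See \cite{Feige,Alekhnovich} for the origins of the conjecture and \cite{FPV,KMOW} for evidence.

\begin{theorem}[Stratified designs]\label{thm:hard}
Suppose that a polynomial-time estimator has risk at most $2^{-k-5}$, for every $p$, from $N$ observations of the stratified design. Then noisy $k$-XOR can be solved with error at most $1/4$ from $C_kN$ pairs, in time polynomial in $n$ and $N$. Under the conjecture, $N$ cannot be $O(n^{k/2-\delta})$ for any $\delta>0$.
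\end{theorem}

\begin{proof}
A uniform subset is the content of a transversal with probability at least $k!/k^k$. So $C_kN$ pairs contain $N$ such subsets with probability at least $7/8$. For each of them, draw a uniform pattern of $k$ signs with product $y_t$, and form the ranking of $A_t$ that definition \ref{def:parity} associates with this pattern.

Let $p_{x,\gamma}$ be the law of $\sigma(x,s)$ when the product of $s$ is $-1$ with probability $\gamma$, and $s$ is uniform given its product. The simulated rankings are independent observations from $p_{x,1/4}$ in the planted case, and from $p_{x,1/2}$, for any $x$, in the null case. As in \eqref{eq:parity}, a transversal $b$ has probability
\[
2^{-k}\Big(1+(1-2\gamma)\prod_lx_{b_l}\Big).
\]
Its distance from $2^{-k}$ is $2^{-k-1}$ in the planted case and $0$ in the null case. Run the estimator, draw a fresh transversal, and answer ``planted'' if its estimated probability differs from $2^{-k}$ by more than $2^{-k-2}$. By Markov's inequality this answer is wrong with probability at most $1/8$.
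\end{proof}

\section{Conclusion and perspectives}\label{sec:conclusion}

The marginals of scale $k$ span a space of dimension of order $n^k$, yet those of any probability distribution can be estimated from a bounded number of observations per item, in nearly linear time. The reason is positivity. Because $p$ is nonnegative, the triple kernel is a second-moment operator, and a direction of $H$ on which it is small has little effect at any scale.

Several questions remain. We do not know whether the logarithm in theorem \ref{thm:optimal} can be removed, or whether the sample size $n\eps^{-4}$ can be approached in time polynomial in $1/\eps$ as well as in $n$. Our constants grow faster than exponentially in $k$, and we have not optimized them. The two efficient estimates are close to the true marginals, but need not themselves be the marginals of one distribution on $\Sn$. Finally, it would be useful to characterize the designs that allow efficient estimation from $O(n)$ observations.

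\begin{thebibliography}{99}\small
\bibitem{Alekhnovich} M. Alekhnovich. More on average case vs approximation complexity. \emph{FOCS}, 2003.
\bibitem{BC} V. Bapst and A. Coja-Oghlan. Harnessing the Bethe free energy. \emph{Random Structures Algorithms} 49, 2016.
\bibitem{BM} B. Barak and A. Moitra. Noisy tensor completion via the sum-of-squares hierarchy. \emph{COLT}, 2016.
\bibitem{CDFM} Y. Cherapanamjeri, C. Daskalakis, G. Farina and S. Mohammadpour. Learning correlated reward models: statistical barriers and opportunities. arXiv:2510.15839, 2025.
\bibitem{CKT} F. Chierichetti, R. Kumar and A. Tomkins. Light RUMs. \emph{ICML}, 2021.
\bibitem{CJS} S. Cl\'emen\c{c}on, J. Jakubowicz and E. Sibony. Multiresolution analysis of incomplete rankings. arXiv:1403.1994, 2014.
\bibitem{DL} L. Devroye and G. Lugosi. \emph{Combinatorial Methods in Density Estimation}. Springer, 2001.
\bibitem{FJS} V. Farias, S. Jagabathula and D. Shah. A nonparametric approach to modeling choice with limited data. \emph{Management Science} 59, 2013.
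\bibitem{Feige} U. Feige. Relations between average case complexity and approximation complexity. \emph{STOC}, 2002.
\bibitem{FPV} V. Feldman, W. Perkins and S. Vempala. On the complexity of random satisfiability problems with planted solutions. \emph{SIAM J. Comput.} 47, 2018.
\bibitem{GPY} N. Ghadermarzy, Y. Plan and \"O. Y{\i}lmaz. Near-optimal sample complexity for convex tensor completion. \emph{Information and Inference} 8, 2019.
\bibitem{HOX} B. Hajek, S. Oh and J. Xu. Minimax-optimal inference from partial rankings. \emph{NIPS}, 2014.
\bibitem{HMT} N. Halko, P. G. Martinsson and J. A. Tropp. Finding structure with randomness. \emph{SIAM Review} 53, 2011.
\bibitem{HKS} E. Hazan, S. Kale and S. Shalev-Shwartz. Near-optimal algorithms for online matrix prediction. \emph{COLT}, 2012.
\bibitem{KB} R. Kondor and M. Barbosa. Ranking with kernels in Fourier space. \emph{COLT}, 2010.
\bibitem{KMOW} P. Kothari, R. Mori, R. O'Donnell and D. Witmer. Sum of squares lower bounds for refuting any CSP. \emph{STOC}, 2017.
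\bibitem{KP} S. Kwapie\'n and A. Pe{\l}czy\'nski. The main triangle projection in matrix spaces and its applications. \emph{Studia Math.} 34, 1970.
\bibitem{LLV} C. M. Le, E. Levina and R. Vershynin. Concentration and regularization of random graphs. \emph{Random Structures Algorithms} 51, 2017.
\bibitem{LRSS} J. Li, Y. Rabani, L. Schulman and C. Swamy. Learning arbitrary statistical mixtures of discrete distributions. \emph{STOC}, 2015.
\bibitem{NOTX} S. Negahban, S. Oh, K. Thekumparampil and J. Xu. Learning from comparisons and choices. \emph{J. Mach. Learn. Res.} 19, 2018.
\bibitem{OS} S. Oh and D. Shah. Learning mixed multinomial logit model from ordinal data. \emph{NIPS}, 2014.
\bibitem{SBGW} N. Shah, S. Balakrishnan, A. Guntuboyina and M. Wainwright. Stochastically transitive models for pairwise comparisons. \emph{IEEE Trans. Inform. Theory} 63, 2017.
\bibitem{SCJ15} E. Sibony, S. Cl\'emen\c{c}on and J. Jakubowicz. MRA-based statistical learning from incomplete rankings. \emph{ICML}, 2015.
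\bibitem{SCJ16} E. Sibony, S. Cl\'emen\c{c}on and J. Jakubowicz. A multiresolution analysis framework for the statistical analysis of incomplete rankings. arXiv:1601.00399, 2016.
\bibitem{SS} N. Srebro and A. Shraibman. Rank, trace-norm and max-norm. \emph{COLT}, 2005.
\bibitem{SLK} M. Sun, G. Lebanon and P. Kidwell. Estimating probabilities in recommendation systems. \emph{J. Roy. Statist. Soc. C} 61, 2012.
\bibitem{VW} S. Vempala and G. Wang. A spectral algorithm for learning mixture models. \emph{J. Comput. System Sci.} 68, 2004.
\end{thebibliography}

\section{Appendix}

\subsection{Background results}

\begin{description}
\item[(A1)] (\cite{DL}, chapters 2--4.) For a family of events of VC dimension $V\ge1$ and $N$ independent observations, the expected supremum of the deviations between frequencies and probabilities is at most $C\sqrt{V/N}$.

\item[(A2)] (\cite{LLV}, theorem 2.1.) Let $M$ be the adjacency matrix of a graph on $n$ vertices with independent edges of probabilities $p_{ab}$, and let $d=n\max p_{ab}$. With probability at least $1-1/n$, the following holds. If one deletes the edges incident to any set of at most $10n/d$ vertices, and the remaining graph has adjacency matrix $M'$ and maximal degree $d'$, then the spectral norm of $M'-\E M$ is at most $C(\sqrt d+\sqrt{d'})$.

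\item[(A3)] (\cite{HMT}, theorem 1.2.) Let $Y$ be an $n\times n$ matrix with singular values $s_1\ge s_2\ge\dots$, and let $2\le m\le n/2$. Let $\Omega$ be a standard Gaussian $n\times2m$ matrix, and let $\Phi$ be the orthogonal projection onto the range of $(YY^*)^iY\Omega$. Then
\[
\E\|Y-\Phi Y\|_{\op}\le\big(1+4\sqrt{2n/(m-1)}\big)^{1/(2i+1)}s_{m+1}.
\]

\item[(A4)] (Grothendieck's inequality; see \cite{SS}.) For real $n\times n$ matrices $Z$ and $M$,
\[
\Big|\sum_{a,b}Z(a,b)M(a,b)\Big|\le2\|M\|_{\max}\max_{u,v\in\{\pm1\}^n}\sum_{a,b}Z(a,b)u(a)v(b).
\]
\end{description}

\subsection{Technical proofs}

\begin{proof}[Proof of proposition \ref{prop:embedding}]
Put $d_0=\eta^{-2}$, $\rho=d_0/n\le1/2$ and $\tau=-\log(1-\rho)\le2\rho$. Draw a Poisson variable $N_0$ of mean $\tau\binom n2\le nd_0$. If it exceeds the number of observations, return $U=\{0\}$. By Chebyshev's inequality this has probability at most $\eta$, so it adds at most $\eta$ to $\E\lambda(U)$. We may therefore analyze the algorithm as if $N_0$ observations were always available.

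In each of these triples choose an item $c$ uniformly. The other two items form a uniform pair $\{a,b\}$, which we mark if $c$ is the winner. Given the pair, this has probability $G(a,b)$. Join $a$ and $b$ if the pair occurs and its first occurrence is marked. The numbers of occurrences of the pairs are independent Poisson variables of mean $\tau$. The edges are therefore independent, with probabilities $\rho G(a,b)$. The average of $G$ is $1/3$, so the parameter $d$ of (A2) lies in $[d_0/3,d_0]$.

Delete the edges incident to the vertices of degree above $2d_0$, and call $M'$ the resulting adjacency matrix. By the Chernoff bound, a given vertex has such a degree with probability at most $e^{-d_0/3}$. By Markov's inequality, there are at most $10n/d_0\le10n/d$ of these vertices, except with probability $d_0e^{-d_0/3}/10\le C\eta$.

Let $Y$ be the operator on $H$ with kernel $M'/\rho$, that is, with matrix $M'/d_0$. By (A2), with probability at least $1-C\eta$, it is within $C\eta$ in operator norm of the operator with kernel $G$ and zero diagonal. By \eqref{eq:KG}, the latter is within $2/n$ of $K$. The degree bound gives $\|Y\|_{\op}\le2$ in all cases. Hence $\E\|Y-K\|_{\op}\le C\eta$.

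Apply (A3) with $m=\lceil1/\eta\rceil$ and $i=\lceil\log n\rceil$, and let $U$ be the range obtained. Its dimension is at most $2m\le4/\eta$. Since $K$ is positive semidefinite with trace at most $1$, we have $s_{m+1}(Y)\le\eta+\|Y-K\|_{\op}$. Thus
\[
\E\lambda(U)\le\E\|\Phi^\perp Y\|_{\op}+\E\|Y-K\|_{\op}\le C\eta .
\]
The matrix $M'$ has at most $2nd_0$ nonzero entries. The computation therefore takes $O((nd_0m+nm^2)\log n)=O(\eta^{-3}n\log n)$ operations.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:dyadic}]
We use the classical dyadic decomposition of a triangular matrix \cite{KP}. For $\sigma\in\Sn$, put $y(a)=\lfloor2^J(\sigma(a)-1)/n\rfloor$, an integer with $J$ binary digits. Let
\[
T_\sigma^\circ(a_1,\dots,a_k)=\prod_{l=1}^{k-1}\one\{y(a_l)<y(a_{l+1})\}.
\]
This equals $\one\{\sigma(a_1)<\dots<\sigma(a_k)\}$ unless $y(a_l)=y(a_{l+1})$ for some $l$. The exception concerns a fraction at most $(k-1)(2^{-J}+1/n)\le2k\eta$ of $\n^k$. By Jensen's inequality, $T^\circ=\E T_\Sigma^\circ$ satisfies $\|T-T^\circ\|^2\le2k\eta$.

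Give independent uniform signs to all binary strings of length less than $J$, and let $\xi_j(a)$ be the sign of the first $j-1$ digits of $y(a)$. Put $u_j(a)=\xi_j(a)$ if the $j$th digit is $0$, and $u_j(a)=0$ otherwise. Define $v_j$ in the same way with the digit $1$. Considering the first digit at which $y(a)$ and $y(b)$ differ, we obtain
\[
\one\{y(a)<y(b)\}=\sum_{j=1}^J\E_\xi[u_j(a)v_j(b)].
\]
Multiply $k-1$ such identities, with independent families of signs. This writes $T_\sigma^\circ$ as a sum of $J^{k-1}$ averages of product tensors whose factors are bounded by $1$. Averaging over $\sigma\sim p$ concludes the proof.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:noise}]
Let $\mathcal F$ be the set of functions $u(a_l)\,v(a_{l+1})\,h(a_1,\dots,a_k)$, with $l<k$, $u,v\in\{\pm1\}^n$ and $h\in\mathcal D$. Then $\log(2|\mathcal F|)\le C_kn$. For fixed $l$ and $h$, the deviation $\Lambda(F)-\langle T,F\rangle$ is linear in $M_{l,h}$. So (A4) gives
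\[
\sup_{F\in\mathcal C}|\Lambda(F)-\langle T,F\rangle|\le2B\max_{f\in\mathcal F}|\Lambda(f)-\langle T,f\rangle| .
\]
By \eqref{eq:moments} these deviations are centered, and $\kappa\le1$. Symmetrization and the maximal inequality for Rademacher sums yield
\[
\E\max_{f\in\mathcal F}|\Lambda(f)-\langle T,f\rangle|\le2\sqrt{\frac{2\log(2|\mathcal F|)}{N'}}\ \Big(\E\max_{h\in\mathcal D}\frac1{N'}\sum_th(W_t)^2\Big)^{1/2}.
\]
The first factor is at most $C_k\eta$. For the second, \eqref{eq:moments} gives $\E h(W)^2\le2\,k!$, and we have $0\le h^2\le(2/\eta)^{2k}$. By Hoeffding's maximal inequality and $N'\ge n\eta^{-2}\ge\eta^{-4k-2}$,
\[
\E\max_{h\in\mathcal D}\frac1{N'}\sum_th(W_t)^2\le2\,k!+(2/\eta)^{2k}\sqrt{\frac{\log|\mathcal D|}{N'}}\le C_k .\qedhere
\]
\end{proof}

\end{document}
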